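\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\title[Quantum rigidity of buildings]{Quantum rigidity of buildings, lattices and property (T) quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that thick locally finite buildings of type $\widetilde A_n$, $n\ge2$, have no quantum symmetry: every quantum isomorphism between two of them has commuting entries. The same holds for finite projective planes. Thus a locally compact quantum group acting faithfully on such a building is classical, and so are its lattices. As an application we determine the quantum groups that Vaes and Valvekens attached to triangle presentations, and that they introduced as the first genuinely quantum source of discrete quantum groups with property (T). Each of them is the bicrossed product of a classical lattice and a vertex stabilizer. We also show that their representation categories do not depend only on the order of the presentation, contrary to what was expected.
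\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kazhdan's first infinite discrete groups with property (T) were lattices in simple groups of higher rank over local fields. Brannan, Chirvasitu and Viselter \cite{BCV} introduced lattices in locally compact quantum groups (LCQGs) and showed that property (T) passes from a lattice to the ambient LCQG. They obtained examples by applying this to the Drinfeld doubles of two families of quantum groups: the bicrossed products of \cite{FMP}, which are assembled from classical groups, and the quantum groups of Vaes and Valvekens \cite{VV}.

The second family comes from higher rank geometry. A triangle presentation $T$ in the sense of \cite{CMSZ1} defines a group $\Gamma_T$ whose Cayley graph is a building $X_T$ of type $\widetilde A_2$. Vaes and Valvekens define a compact quantum group $\G_T$ by quantizing the relations of $\Gamma_T$, and prove that its dual has property (T) when $X_T$ is the Bruhat--Tits building of a commutative local field. They construct quotient maps of discrete quantum groups
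\[
\widehat{\G}_T\longrightarrow\widehat{\mathbb H}_T\longrightarrow\Gamma_T,
\]
where $\mathbb H_T$ is the bicrossed product of $\Gamma_T$ and a vertex stabilizer. They regard $\widehat\G_T$ as the first example with property (T) that is not directly related to a classical group. They also ask whether $\Rep(\G_T)$ depends only on the size of $T$, and report numerical evidence that it does. Rollier and Vaes \cite{RV} later attached an LCQG of quantum automorphisms to every connected locally finite graph, and related such quantizations of groups to the quantum symmetries of their Cayley graphs.

This leads to a basic question. Does a building of higher rank have quantum symmetries, and hence a supply of quantum lattices acting on it? In rank one the answer is yes, since regular trees have many.

We prove that in type $\widetilde A_n$, $n\geq 2$, the answer is no (Theorem~\ref{thm:main}). The result covers the buildings of $\SL_{n+1}$ over all non-archimedean local fields, commutative or not, and all exotic locally finite $\widetilde A_2$-buildings. No homogeneity is assumed. It follows that the map $\widehat\G_T\to\widehat{\mathbb H}_T$ is an isomorphism for every $T$ (Theorem~\ref{thm:VV}). So the two families above are both families of bicrossed products, and the question of Vaes and Valvekens has a negative answer (Corollaries~\ref{cor:mon} and~\ref{cor:example}).

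The closest earlier work known to us on the absence of quantum symmetry is that of Schmidt \cite{Sch} on finite distance-transitive graphs, which includes the projective plane of order two. We borrow from it the strategy of proving commutation one distance at a time, and the argument for adjacent vertices. The new ingredient is a way to separate the terms of a vanishing sum, by realizing them as eigenvectors whose eigenvalues count points of the geometry.

The paper is organized as follows. Section~\ref{sec:prelim} collects what we need on magic unitaries and buildings.

In Section~\ref{sec:planes} we prove the separation lemma and use it to show that finite projective planes have no quantum symmetry (Theorem~\ref{thm:planes}).

Section~\ref{sec:buildings} contains the proof of the main theorem and its consequence for LCQGs and their lattices.

In Section~\ref{sec:triangle} we turn representations of $C(\G_T)$ into quantum automorphisms of $X_T$. This identifies $\G_T$ and its von Neumann algebra, and yields the results on monoidal equivalence.

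\section{Preliminaries}\label{sec:prelim}

Let $X,X'$ be countable sets. A \emph{magic unitary} is a family $u=(u_{xx'})_{x\in X,x'\in X'}$ of projections on a non-zero Hilbert space $\cH$ whose rows and columns sum strongly to $1$. Entries in the same row or column are then orthogonal. We say that $x,y\in X$ \emph{commute} if every entry of row $x$ commutes with every entry of row $y$.

All scalar matrices on $X$ or $X'$ are assumed to have finitely many non-zero entries in each row and column. Relations are identified with their $0$--$1$ matrices, and we write $R(x)=\{y:(x,y)\in R\}$.

\begin{defn}
A magic unitary $u$ \emph{matches} a matrix $A$ on $X$ with a matrix $A'$ on $X'$ if $u_{xx'}u_{yy'}=0$ whenever $A(x,y)\ne A'(x',y')$. A \emph{quantum isomorphism} between two locally finite graphs is a magic unitary that matches their adjacency matrices.
\end{defn}

We often denote two matched relations by the same symbol. The next lemma is standard; compare \cite{LMR,RV}.

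\begin{lem}\label{lem:match}
Let $u$ be a magic unitary.
\begin{enumerate}
\item $u$ matches $A$ with $A'$ if and only if
\begin{equation}\label{eq:int}
\sum_y A(x,y)u_{yy'}=\sum_{x'}u_{xx'}A'(x',y')\qquad(\forall x\in X,\ y'\in X').
\end{equation}
\item Matched pairs are stable under linear combinations, products, transposition, and entrywise application of functions of several variables that vanish at $0$.
\item Let $R$ be a matched relation and suppose $R(x_1)\cap\dots\cap R(x_r)=\{y\}$. Then the entries of row $y$ lie in the algebra generated by the rows $x_1,\dots,x_r$.
\item Suppose $u$ is a quantum isomorphism of connected graphs with commuting entries. Each character $\chi$ of the C$^*$-algebra they generate defines a graph isomorphism $f:X\to X'$ by $\chi(u_{x,f(x)})=1$. It preserves all matched relations.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Multiplying \eqref{eq:int} by $u_{xx'}$ on the left and $u_{yy'}$ on the right gives $(A(x,y)-A'(x',y'))u_{xx'}u_{yy'}=0$. Summing this identity over $x'$ and $y$ gives back \eqref{eq:int}.

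(2) Use \eqref{eq:int} for products, and the definition for the other operations.

(3) By \eqref{eq:int}, the projection $\sum_{z\in R(x_i)}u_{zy'}$ is a finite sum of entries of row $x_i$. The product of these $r$ projections is $u_{yy'}$.

(4) Choose $x_0,x_0'$ with $\chi(u_{x_0x_0'})=1$. By (2), $u$ matches the relation of being at any given distance. Hence for each $x$ the sum $u_{x_0x_0'}=\sum_{x'}u_{x_0x_0'}u_{xx'}$ is finite, and $\chi$ is non-zero on exactly one entry of row $x$. The same holds for columns. The last assertion follows from the definition of matching.
\end{proof}

We now recall the geometry; see \cite{AB} for buildings and \cite{Car,Par} for the facts on shapes. Let $d\ge3$ and let $X$ be a thick locally finite building of type $\widetilde A_{d-1}$. We identify $X$ with its vertex set and view it as a graph, the $1$-skeleton. Its simplices are the cliques of this graph. Each panel lies in $q+1$ chambers, where $q\ge2$ is the \emph{order} of $X$. We fix a type function $X\to\Z/d\Z$.

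The vertices of an apartment are identified with $\Z^d/\Z(1,\dots,1)$. Two distinct vertices are adjacent when their difference is represented by a $0$--$1$ vector, and the type is the sum of the coordinates up to an additive constant. We are free to move the origin and to permute the basis vectors $e_1,\dots,e_d$. Put $\om_k=e_1+\dots+e_k$.

\begin{enumerate}
\item[(B1)] Any two simplices lie in a common apartment. For $x,y\in X$, reorder the coordinates of $y-x$ and normalize them as $\lambda_1\ge\dots\ge\lambda_d=0$. The resulting \emph{shape} $\sigma(x,y)=\lambda$ does not depend on the apartment, and the graph distance from $x$ to $y$ is $\lambda_1$. An edge $(x,y)$ has shape $\om_k$ exactly when $\type y-\type x=k$.
\item[(B2)] If $\sigma(x,y)=\lambda+\mu$ for shapes $\lambda,\mu$, there is exactly one vertex $z$ with $\sigma(x,z)=\lambda$ and $\sigma(z,y)=\mu$. We denote it by $[x,y]_\lambda$. By uniqueness, it can be computed in any apartment containing $x$ and $y$.
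\item[(B3)] The neighbours of a vertex $z$ are the proper non-empty subspaces of a projective space of dimension $d-1$ and order $q$, adjacency being incidence. Those $t$ with $\sigma(z,t)=\om_k$ are the subspaces of rank $k$ (points for $k=1$, hyperplanes for $k=d-1$).
\item[(B4)] Let $A_\lambda$ be the matrix of the relation $\sigma(x,y)=\lambda$. Then $A_\lambda$ is a polynomial in $A_{\om_1},\dots,A_{\om_{d-1}}$ whose coefficients depend only on $\lambda$, $d$ and $q$.
\end{enumerate}

We write $x\to y$ if $\sigma(x,y)=\om_1$, and then call $y$ a \emph{successor} of $x$ and $x$ a \emph{predecessor} of $y$. In the projective space at $z$, the successors of $z$ are the points and its predecessors are the hyperplanes.

\begin{lem}\label{lem:unique}
Two distinct vertices have at most one common successor and at most one common predecessor.
\end{lem}
\begin{proof}
Let $x_1\to y$ and $x_2\to y$ with $x_1\ne x_2$. In an apartment containing both edges, $x_1=y-e_i$ and $x_2=y-e_j$ with $i\neq j$. So $\sigma(x_1,x_2)=\om_1+\om_{d-1}$ and $y=[x_1,x_2]_{\om_1}$. Predecessors are treated in the same way.
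\end{proof}

\section{A separation lemma and projective planes}\label{sec:planes}

The following theorem is not needed later, but its proof is the model for that of the main result.

\begin{thm}\label{thm:planes}
Every quantum isomorphism between the incidence graphs of two finite projective planes has commuting entries. In particular, quantum isomorphic planes are isomorphic or dual to one another.
\end{thm}

\subsection{Separating the terms of a sum}

Let $u$ be a magic unitary and fix $x,y\in X$. For distinct $x',x''\in X'$ put
\begin{equation}\label{eq:Y}
Y_w=u_{xx'}\,u_{yw}\,u_{xx''}\qquad(w\in X').
\end{equation}
If these operators vanish for all $x'\ne x''$ and all $w$, then $u_{yw}=\sum_{x'}u_{xx'}u_{yw}u_{xx'}$, so $x$ and $y$ commute. What we know at the outset is that
\[
\sum_w Y_w=u_{xx'}u_{xx''}=0 .
\]
In our applications only finitely many terms are non-zero.

Say that a linear map $\Phi$ on $B(\cH)$ \emph{separates $y'$ from $w$} if it multiplies each operator in \eqref{eq:Y} by a scalar, fixes $Y_{y'}$ and annihilates $Y_w$. Suppose that $y'$ can be separated from every $w\neq y'$ with $Y_w\ne0$. Applying these finitely many maps in succession to $\sum_wY_w=0$ gives $Y_{y'}=0$. The next lemma produces such maps.

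\begin{lem}\label{lem:sep}
Suppose $u$ matches two relations $\to$ and $Q$, and that $y$ commutes with every $b\in Q(y)$. Let $a',a''\in X'$ be such that $u_{xx'}$ commutes with all entries of column $a'$, and $u_{xx''}$ commutes with all entries of column $a''$. Then there is a linear map $\Phi$ on $B(\cH)$ with
\[
\Phi(Y_w)=\#\{b'\in Q(w):a'\to b'\text{ and }a''\to b'\}\cdot Y_w\qquad(\forall w\in X').
\]
\end{lem}
\begin{proof}
For $b\in Q(y)$, equation \eqref{eq:int} for the transpose of $\to$ allows us to define
\[
\ell_b=\sum_{b':\,a'\to b'}u_{bb'}=\sum_{a:\,a\to b}u_{aa'},\qquad
r_b=\sum_{b':\,a''\to b'}u_{bb'}=\sum_{a:\,a\to b}u_{aa''}.
\]
The first expressions show that $\ell_b$ and $r_b$ commute with $u_{yw}$. They also give $\ell_br_b=\sum_{b'\in S}u_{bb'}$, where $S=\{b':a'\to b',\ a''\to b'\}$. The second expressions show that $\ell_b$ commutes with $u_{xx'}$ and $r_b$ with $u_{xx''}$. Put $\Phi(Y)=\sum_{b\in Q(y)}\ell_bYr_b$. Then
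\[
\Phi(Y_w)=\sum_{b\in Q(y)}u_{xx'}u_{yw}\,\ell_br_b\,u_{xx''}
=\sum_{b'\in S}u_{xx'}\Big(u_{yw}\sum_{b\in Q(y)}u_{bb'}\Big)u_{xx''}.
\]
By \eqref{eq:int} for $Q$, the expression in parentheses is $u_{yw}$ if $b'\in Q(w)$, and $0$ otherwise.
\end{proof}

\subsection{Back to projective planes}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
For a point or line $x$, let $t_x$ be the sum of the $u_{xx'}$ over all points $x'$. If $x$ and $y$ are incident then $t_xt_y=(1-t_x)(1-t_y)=0$, so $t_y=1-t_x$. By connectedness each $t_x$ equals $t$ or $1-t$ for a single projection $t$, which therefore commutes with all entries. We cut down by $t$ or $1-t$, and dualize the second plane if necessary. We may then assume that $u_{xx'}=0$ unless $x,x'$ are both points or both lines.

Let $x$ be a point and $y$ a line, and consider \eqref{eq:Y} for distinct points $x',x''$. If $x$ lies on $y$, then $Y_w=0$ unless $w$ is the line $x'x''$. The sum $\sum_w Y_w=0$ has a single term, so $x$ and $y$ commute.

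Now let $x$ be off $y$, and suppose $Y_{y'}\neq0$. Then $x'$ and $x''$ are off $y'$. Given a line $w\ne y'$, choose a point $b'$ of $y'$ lying neither on $w$ nor on $x'x''$; this is possible because $y'$ has at least three points. The lines $a'=x'b'$ and $a''=x''b'$ are distinct and meet only in $b'$. Since $u_{xx'}u_{aa'}=0$ unless $a$ is incident with $x$, the previous paragraph shows that $u_{xx'}$ commutes with column $a'$. Likewise $u_{xx''}$ commutes with column $a''$. Lemma~\ref{lem:sep}, with incidence for both relations, now separates $y'$ from $w$. Hence $Y_{y'}=0$, a contradiction.

Thus all points commute with all lines. By Lemma~\ref{lem:match}(3), the rows of points and the rows of lines generate the same algebra, so this algebra is commutative. The last assertion follows from Lemma~\ref{lem:match}(4).
\end{proof}

Man\v{c}inska and Roberson \cite{MR} proved that two finite graphs are quantum isomorphic if and only if they receive the same number of homomorphisms from every planar graph. We deduce:

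\begin{cor}
A finite projective plane is determined, up to isomorphism and duality, by the numbers of homomorphisms from planar graphs to its incidence graph.
\end{cor}

\section{Quantum rigidity of buildings}\label{sec:buildings}

This section is devoted to our main result.

\begin{thm}\label{thm:main}
Let $d\ge3$, and let $X,X'$ be thick locally finite buildings of type $\widetilde A_{d-1}$. Every quantum isomorphism between the $1$-skeleta of $X$ and $X'$ has commuting entries. In particular, if one exists then $X$ and $X'$ are isomorphic.
\end{thm}

We fix such a quantum isomorphism $u$ until the end of the proof.

\subsection{Types and shapes}

\begin{lem}\label{lem:types}
The identity is a finite sum of orthogonal projections commuting with all $u_{xx'}$, on the range of each of which the following holds. After possibly replacing the type function of $X'$ by its negative,
\begin{equation}\label{eq:shape}
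u_{xx'}u_{yy'}=0\quad\text{unless}\quad\sigma(x,y)=\sigma(x',y').
\end{equation}
\end{lem}
\begin{proof}
Since $u$ matches the squares of the adjacency matrices, $X$ and $X'$ have the same valency. By (B3) they have the same order $q$.

Let $g(k)$ be the number of proper non-empty subspaces of a subspace of rank $k$, so that $g(1)=0$. By (B3), the ends of an edge of shape $\om_k$ have $g(k)+g(d-k)$ common neighbours. Counting the subspaces inside a hyperplane and those through a point off it gives $g(k+1)\ge2g(k)+2$. So the number of common neighbours is maximal exactly for $k=1$ and $k=d-1$. By Lemma~\ref{lem:match}(2), $u$ matches $E=A_{\om_1}+A_{\om_{d-1}}$.

Up to exchanging its ends, a walk of two $E$-steps has shape $0$, $2\om_1$, $\om_2$ or $\om_1+\om_{d-1}$. The corresponding entry of $E^2$ is at least $q+1$ for the shapes $0$ and $\om_2$, by (B3). It is $1$ for $2\om_1$ and $2$ for $\om_1+\om_{d-1}$, by (B2). Hence $u$ matches the relation $\sigma=\om_1+\om_{d-1}$. This relation preserves types. It also connects all vertices of a given type, because the vertices of that type in two adjacent chambers are equal or related. It follows that
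\[
t_{ij}=\sum_{\type x'=j}u_{xx'}
\]
is the same for all $x$ of type $i$. In particular $t_{ij}$ commutes with the rows of all vertices of type $i$.

We claim that a vertex $y$ is the only common $E$-neighbour of its predecessors. Such a neighbour is, by its type, a successor of all of them or a predecessor of all of them. In the first case it is $y$ by Lemma~\ref{lem:unique}. In the second case the same lemma identifies it with the intersection of any two hyperplanes in the projective space at $y$. It would then lie in every hyperplane, which is impossible.

By the claim and Lemma~\ref{lem:match}(3), $t_{ij}$ commutes with the rows of the vertices of type $i+1$, then $i+2$, and so on. So it commutes with all entries of $u$.

Cut down by a non-zero product $\prod_it_{i,\phi(i)}$, where $\phi:\Z/d\Z\to\Z/d\Z$. Then $u_{xx'}=0$ unless $\type x'=\phi(\type x)$. The map $\phi$ is onto because columns sum to $1$, and $\phi(i+1)-\phi(i)=\pm1$ because $E$ is matched. Thus $\phi(i)=c\pm i$ for some $c$, and we may assume that the sign is $+$. Now $u$ matches each $A_{\om_k}$ by (B1), and hence each $A_\lambda$ by (B4).
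\end{proof}

From now on we assume \eqref{eq:shape}.

\subsection{Reduction to straight segments}

\begin{lem}\label{lem:reduce}
Let $n\ge1$, and suppose that $x$ and $y$ commute whenever $\sigma(x,y)=m\om_1$ with $m\le n$. Then any two vertices at distance at most $n$ commute.
\end{lem}
\begin{proof}
Let $\sigma(x,y)=\lambda$ with $\lambda_1\le n$. We use induction on $\lambda_1+\dots+\lambda_d$. The case $\lambda_2=0$ is the hypothesis. If $\lambda_2>0$, take an apartment in which $x=0$ and $y=\lambda$. The vertices $\lambda-e_1$ and $\lambda-e_2$ have non-negative coordinates, the last of which is $0$ since $d\geq3$. So they commute with $x$ by induction. By Lemma~\ref{lem:unique}, $y$ is their only common successor. Lemma~\ref{lem:match}(3) shows that $y$ commutes with $x$.
\end{proof}

The geometric input for straight segments is the next lemma. It concerns a segment that forks at both ends.

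\begin{lem}\label{lem:geom}
Let $n\ge2$, and let $x'\ne x''$ and $y'\ne w$ be vertices of $X'$ with $\sigma(x',y')=n\om_1$. Put $z=[x',y']_{\om_1}$ and $v=[x',y']_{(n-1)\om_1}$, and suppose that $x''\to z$ and $v\to w$. Then there are vertices $a'\ne a''$ with a common successor $b'$ such that
\[
\sigma(x',a')=\sigma(x'',a'')=(n-1)\om_2,\qquad \sigma(y',b')=(n-1)\om_1\ne\sigma(w,b').
\]
\end{lem}
\begin{proof}
In the projective space at $z$, the vertices $x'$ and $x''$ are distinct hyperplanes. So there are $q^{d-2}\ge2$ points $t$ lying on $x'$ and not on $x''$. For each of them, choose an apartment containing $y'$ and the triangle $\{x',z,t\}$. We may take coordinates in which
\[
x'=0,\quad z=e_1,\quad v=(n-1)e_1,\quad y'=ne_1,\quad t=e_1+e_2 .
\]
Put $s=ne_1+e_2$. Then $y'\to s$ and $t=[x',s]_{\om_2}$, so different choices of $t$ give different successors $s$ of $y'$. By Lemma~\ref{lem:unique} we can choose $t$ so that $s$ is not a successor of $w$. In the corresponding apartment, define
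\[
a'=(n-1)(e_1+e_2),\qquad b'=a'+e_1 .
\]
Then $a'\to b'$, $\sigma(x',a')=(n-1)\om_2$ and $\sigma(y',b')=(n-1)\om_1$. We also read off
\begin{equation}\label{eq:read}
\begin{aligned}
\sigma(v,b')&=\om_2+(n-2)\om_1,&\quad [v,b']_{\om_2}&=s,\\
\sigma(z,a')&=\om_1+(n-2)\om_2,& [z,a']_{\om_1}&=t,
\end{aligned}
\end{equation}
and $\sigma(z,b')=(n-1)\om_2$.

Next take an apartment containing $b'$ and the edge $\{x'',z\}$, and put $a''=b'+(x''-z)$ there. Then $a''\to b'$ and $\sigma(x'',a'')=\sigma(z,b')=(n-1)\om_2$.

Suppose that $a'=a''$, so that $\sigma(x'',a')=(n-1)\om_2$. In an apartment containing $a'$ and the edge $\{x'',z\}$, we can write $x''=0$, $a'=(n-1)(e_1+e_2)$ and $z=e_j$. If $j\ge3$ then $z$ and $a'$ are at distance $n$, contrary to \eqref{eq:read}. So $j\in\{1,2\}$, and $t=[z,a']_{\om_1}=e_1+e_2$ is adjacent to $x''$. This contradicts the choice of $t$.

Finally, suppose that $\sigma(w,b')=(n-1)\om_1$. In an apartment containing $b'$ and the edge $\{v,w\}$, we can write $v=0$, $w=e_1$ and $b'=e_1+(n-1)e_j$. By \eqref{eq:read} we have $j\ne1$. So $s=[v,b']_{\om_2}=e_1+e_j$ is a successor of $w$, which again contradicts the choice of $t$.
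\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n\geq1$ that vertices at distance at most $n$ commute. By Lemma~\ref{lem:reduce}, it is enough at step $n$ to treat $x,y$ with $\sigma(x,y)=n\om_1$. Fix $x'\ne x''$ and define $Y_w$ by \eqref{eq:Y}. By \eqref{eq:shape}, $Y_w=0$ unless
\[
\sigma(x',w)=\sigma(x'',w)=n\om_1 .
\]
For $n=1$ there is at most one such $w$, by Lemma~\ref{lem:unique}. Since $\sum_wY_w=0$, all $Y_w$ vanish.

Let $n\ge2$. For $0<i<n$, the vertex $z_i=[x,y]_{i\om_1}$ commutes with $x$ and $y$ by induction. Suppose $Y_w\neq0$. By \eqref{eq:shape} and (B2), the product $u_{xx'}u_{z_iz'}u_{yw}$ vanishes unless $z'=[x',w]_{i\om_1}$. Summing over $z'$ shows that the remaining product equals $u_{xx'}u_{yw}$. Hence
\begin{equation}\label{eq:middle}
u_{z_iz'}Y_w=\begin{cases}Y_w&\text{if }z'=[x',w]_{i\om_1},\\0&\text{otherwise.}\end{cases}
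\end{equation}
The same computation on the right of $Y_w$ involves $x''$ in place of $x'$. As $u_{z_iz'}$ commutes with $Y_w$, we get $[x',w]_{i\om_1}=[x'',w]_{i\om_1}$.

Assume that $Y_{y'}\ne0$ for some $y'$. Put $z=[x',y']_{\om_1}$ and $v=[x',y']_{(n-1)\om_1}$. We have just seen that $x''\to z$. Let $w\ne y'$ satisfy $Y_w\ne0$; we will separate $y'$ from $w$.

If $[x',w]_{(n-1)\om_1}\ne v$, then by \eqref{eq:middle} left multiplication by $u_{z_{n-1}v}$ does this.

Otherwise $v\to w$, and Lemma~\ref{lem:geom} provides $a',a'',b'$. Let $Q$ be the relation $\sigma=(n-1)\om_1$. By induction, $y$ commutes with every $b\in Q(y)$. The product $u_{xx'}u_{aa'}$ vanishes unless $\sigma(x,a)=(n-1)\om_2$, and in that case $x$ and $a$ are at distance $n-1$ and commute. Thus $u_{xx'}$ commutes with column $a'$, and in the same way $u_{xx''}$ commutes with column $a''$. So Lemma~\ref{lem:sep} applies. By Lemma~\ref{lem:unique}, $b'$ is the only common successor of $a'$ and $a''$, and it lies in $Q(y')$ but not in $Q(w)$. The resulting map $\Phi$ therefore separates $y'$ from $w$.

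We conclude that $Y_{y'}=0$, a contradiction. Hence $x$ and $y$ commute, which completes the induction. The last assertion of the theorem follows from Lemma~\ref{lem:match}(4).
\end{proof}

\subsection{Locally compact quantum groups and lattices}

By a \emph{faithful action} of an LCQG $\G$ on $X$ we mean a quantum automorphism $u$ of the $1$-skeleton whose entries generate $L^\infty(\G)$ and satisfy $\Delta(u_{xy})=\sum_zu_{xz}\otimes u_{zy}$. Following \cite{BCV}, a \emph{lattice} in $\G$ is a discrete closed quantum subgroup $\mathbb H$ for which $L^\infty(\G/\mathbb H)$ has an invariant normal state.

\begin{cor}\label{cor:lcqg}
Let $X$ be as in Theorem~\ref{thm:main}. An LCQG acting faithfully on $X$ is a locally compact group, and its lattices are lattices in the classical sense. The quantum automorphism group of $X$ constructed in \cite{RV} is $\Aut(X)$.
\end{cor}
\begin{proof}
The algebra $L^\infty(\G)$ is commutative, so $\G$ is a locally compact group. Its closed quantum subgroups are closed subgroups \cite{DKSS}, and an invariant normal state on $L^\infty(G/H)$ is an invariant probability measure. The quantum group of \cite{RV} is defined by the universal quantum automorphism of $X$, whose entries commute by the theorem.
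\end{proof}

\begin{rem}
Theorem~\ref{thm:main} fails for $d=2$. A thick regular tree has two involutive automorphisms $g_1,g_2$ with disjoint supports. For any projections $p_1,p_2$, commuting or not, the formula
\[
u_{xy}=\delta_{xy}+\sum_{i=1,2}(\delta_{g_ix,y}-\delta_{xy})p_i
\]
defines a quantum automorphism. This is the disjoint automorphism construction of \cite{Sch2}. We have not settled the other irreducible affine types, or generalized $m$-gons with $m\ge4$.
\end{rem}

\section{Quantum groups of triangle presentations}\label{sec:triangle}

A \emph{triangle presentation} of order $q\ge2$ on a finite set $F$ is a subset $T\subset F^3$ with the following properties \cite{CMSZ1,VV}. It is invariant under cyclic permutations. For each $(x,y)$ there is at most one $z$ with $(x,y,z)\in T$, and we write $x\triangleright y$ if there is one. Finally, $\triangleright$ is the incidence relation of a projective plane of order $q$ whose lines and points are both indexed by $F$. Put
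\[
\Gamma_T=\langle\gamma_x,\ x\in F\mid\gamma_x\gamma_y\gamma_z=e\text{ for }(x,y,z)\in T\rangle .
\]
By \cite[\S3]{CMSZ1}, $\Gamma_T$ is the vertex set of a thick $\widetilde A_2$-building $X_T$ in which the successors of $g$ are the elements $g\gamma_x$. Moreover, each $g$ has a unique \emph{normal form}
\[
g=\gamma_{x_1}\cdots\gamma_{x_m}\gamma_{y_1}^{-1}\cdots\gamma_{y_n}^{-1},\qquad
x_i\not\triangleright x_{i+1},\quad x_m\ne y_1,\quad y_{j+1}\not\triangleright y_j,
\]
and then $\sigma(e,g)=m\om_1+n\om_2$. We call this the shape of $g$.

The compact quantum group $\G_T$ of \cite{VV} is given by the universal C$^*$-algebra $C(\G_T)$ generated by the entries of a unitary matrix $u=(u_{xy})_{x,y\in F}$ such that
\[
\sum_{(x,y,z)\in T}u_{ax}u_{by}u_{cz}=1_T(a,b,c)\qquad(\forall a,b,c\in F),
\]
with $\Delta(u_{xy})=\sum_zu_{xz}\otimes u_{zy}$. It is of Kac type.

Let $K$ be the profinite group of type-preserving automorphisms of $X_T$ that fix $e$. The group $\Gamma_T$ acts on $K$ on the right by
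\[
(k\cdot h)(g)=k(h)^{-1}k(hg).
\]
Form the full crossed product $C(K)\rtimes\Gamma_T$, with unitaries $V_h$ satisfying $(V_hfV_h^*)(k)=f(k\cdot h)$. Let $p_{gh}\in C(K)$ be the indicator function of $\{k:k(h)=g\}$.

\begin{thm}\label{thm:VV}
For every triangle presentation $T$, the assignment $u_{xy}\mapsto p_{\gamma_x\gamma_y}V_{\gamma_y}$ is an isomorphism
\[
C(\G_T)\cong C(K)\rtimes\Gamma_T .
\]
Under it, the comultiplication becomes
\begin{equation}\label{eq:comult}
\Delta(f)(k_1,k_2)=f(k_1k_2)\quad(f\in C(K)),\qquad\Delta(V_h)=\sum_{g}V_g\otimes p_{gh}V_h .
\end{equation}
Thus $\G_T$ is the bicrossed product $\mathbb H_T$ of $\Gamma_T$ and $K$, and $L^\infty(\G_T)=L^\infty(K)\rtimes\Gamma_T$.
\end{thm}

The surjection onto the bicrossed product is due to Vaes and Valvekens. What is new is its injectivity.

\subsection{Relations of low degree}

It is convenient to allow two triangle presentations $T,T'$ of order $q$ on $F$. We mark the objects attached to $T'$ with a prime. A \emph{$(T,T')$-unitary} is a unitary matrix $u=(u_{xy})_{x,y\in F}$ of operators on a non-zero Hilbert space $\cH$ such that
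\begin{equation}\label{eq:TT}
\sum_{(x,y,z)\in T'}u_{ax}u_{by}u_{cz}=1_T(a,b,c)\qquad(\forall a,b,c\in F).
\end{equation}
We write $\bar u=(u_{xy}^*)$, and $u\otimes v$ for the matrix with entries $u_{ax}v_{by}$. Intertwiners of low degree are also studied in \cite{VV}; we derive the few that we need.

\begin{lem}\label{lem:low}
Let $u$ be a $(T,T')$-unitary. Then its transpose is a $(T',T)$-unitary, and:
\begin{enumerate}
\item $\sum_{a,b:\,(a,b,c)\in T}u_{ax}u_{by}=u_{cz}^*$ for all $c\in F$ and $(x,y,z)\in T'$;
\item $u_{ax}u_{by}^*=u_{ax}^*u_{by}=0$ if exactly one of $a=b$ and $x=y$ holds;
\item $u_{ax}u_{by}=0$ if exactly one of $a\triangleright b$ and $x\triangleright'y$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
Since $u\otimes u\otimes u$ is unitary, \eqref{eq:TT} implies
\begin{equation}\label{eq:TT2}
\sum_{(a,b,c)\in T}u_{ax}u_{by}u_{cz}=1_{T'}(x,y,z).
\end{equation}
Define $m:\C^F\to\C^F\otimes\C^F$ by $m\delta_a=\sum_{(a,b,c)\in T}\delta_b\otimes\delta_c$, so that $m^*m=q+1$. Using the unitarity of $u$, cancel the first factor in \eqref{eq:TT} and the last factor in \eqref{eq:TT2}. This gives
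\begin{equation}\label{eq:m}
(u\otimes u)m'=m\bar u,\qquad m^*(u\otimes u)=\bar u\,m'^*.
\end{equation}
The second identity contains (1). The first shows that $\bar u$ is an isometry, and the second that it is a co-isometry. So the transpose of $u$ is unitary, and by \eqref{eq:TT2} it is a $(T',T)$-unitary.

Put $\kappa=(m^*\otimes1)(1\otimes m)$. By \eqref{eq:m} we have $(\bar u\otimes u)\kappa'=\kappa(u\otimes\bar u)$, where both $\bar u\otimes u$ and $u\otimes\bar u$ are unitary. Explicitly,
\[
\kappa(\delta_x\otimes\delta_y)=\sum_{(x,b,a),\,(y,b,c)\in T}\delta_a\otimes\delta_c .
\]
For $x\ne y$ there is exactly one term, and it has $a\ne c$. The pair $(a,c)$ determines $b$, and hence $(x,y)$. So $\kappa$ permutes the off-diagonal basis vectors. On the span of the vectors $\delta_x\otimes\delta_x$ it acts as the incidence matrix of the plane. Therefore $\kappa^*\kappa$ and $\kappa\kappa^*$ are the identity off the diagonal, and have eigenvalues $q$ and $(q+1)^2$ on it. The same holds for $\kappa'$. As $q\ne1$, the projection onto the diagonal is a spectral projection of all these operators. It therefore commutes with $u\otimes\bar u$ and with $\bar u\otimes u$, which is (2).

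Multiplying $\sum_yu_{ay}u_{ay}^*=1$ on the right by $u_{ax}$ and using (2), we see that $u_{ax}$ is a partial isometry. Now let $a\not\triangleright b$ and $(z,x,y)\in T'$. The first identity in \eqref{eq:m} gives
\[
\sum_{x_1,y_1:\,(z,x_1,y_1)\in T'}u_{ax_1}u_{by_1}=0 .
\]
Multiply on the left by $u_{ax}u_{ax}^*$. By (2) only the term $u_{ax}u_{by}$ survives, so it vanishes. The other half of (3) follows by transposing $u$.
\end{proof}

\subsection{From the quantum group to the building}

Let $u$ be a $(T,T')$-unitary, and let $g\in\Gamma_T$ and $h\in\Gamma_{T'}$. Put $U_{gh}=0$ if their shapes differ. Otherwise, read the letters $x_i,y_j$ and $x_i',y_j'$ off their normal forms and put
\[
U_{gh}=u_{x_1x_1'}\cdots u_{x_mx_m'}\,u_{y_1y_1'}^*\cdots u_{y_ny_n'}^* .
\]
In particular $U_{ee}=1$. Let $R$ be the right regular representation of $\Gamma_T$, so $R_g\delta_a=\delta_{ag^{-1}}$. Let $P_g$ be the projection of $\ell^2(\Gamma_T)\otimes\cH$ onto $\delta_g\otimes\cH$. The next result is a concrete form of the connection, found in \cite{RV}, between quantizations of a group and quantum symmetries of its Cayley graph.

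\begin{prop}\label{prop:bridge}
The formula $\rho(h)=\sum_gR_g\otimes U_{gh}$ defines a unitary representation of $\Gamma_{T'}$. The projections $v_{gh}=\rho(h)P_g\rho(h)^*$ form a quantum isomorphism between $X_T$ and $X_{T'}$ that matches shapes.
\end{prop}
\begin{proof}
Put $\rho_y=\sum_xR_{\gamma_x}\otimes u_{xy}$. It is unitary by Lemma~\ref{lem:low}(2) and the unitarity of $u$ and $\bar u$. For $(x,y,z)\in T'$, parts (3) and (1) of that lemma give
\[
\rho_x\rho_y=\sum_{(a,b,c)\in T}R_{\gamma_c}^{-1}\otimes u_{ax}u_{by}=\sum_cR_{\gamma_c}^{-1}\otimes u_{cz}^*=\rho_z^* .
\]
So the $\rho_y$ define a unitary representation $\rho$ of $\Gamma_{T'}$. Expand $\rho(h)$ along the normal form of $h$. By parts (2) and (3), only words in normal form contribute, and we obtain the stated formula.

The same argument applies to the transpose of $u$. So $\tilde\rho(g)=\sum_hR'_h\otimes U_{gh}$ is a unitary representation of $\Gamma_T$. Comparing the coefficients of $R'_e$ in $\tilde\rho(g_1)\tilde\rho(g_2)^*=\tilde\rho(g_1g_2^{-1})$ gives
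\begin{equation}\label{eq:rows}
\sum_hU_{g_1h}U_{g_2h}^*=\delta_{g_1g_2}.
\end{equation}

The $(a,g)$ matrix entry of $\rho(h)$ is $U_{a^{-1}g,h}$. Hence
\[
v_{gh}v_{g_1h_1}=\rho(h)\,P_g\rho(h^{-1}h_1)P_{g_1}\,\rho(h_1)^*
\]
vanishes unless $g^{-1}g_1$ and $h^{-1}h_1$ have the same shape. In particular, the entries in each row of $v$ are orthogonal. Clearly $\sum_gv_{gh}=1$. Finally, the matrix entries of $v_{gh}$ are
\begin{equation}\label{eq:entries}
(v_{gh})_{ab}=U_{a^{-1}g,h}\,U_{b^{-1}g,h}^*,
\end{equation}
so $\sum_hv_{gh}=1$ by \eqref{eq:rows}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VV}]
In $C(K)\rtimes\Gamma_T$, the product $p_{g_1h_1}V_{h_1}\,p_{g_2h_2}V_{h_2}$ equals $p_{g_1h_1}p_{g_1g_2,h_1h_2}V_{h_1h_2}$. Elements of $K$ permute the generators $\gamma_x$ and the triangles at $e$. It follows that the elements $p_{\gamma_x\gamma_y}V_{\gamma_y}$ satisfy the relations of $C(\G_T)$ and generate the crossed product. We obtain a surjection $C(\G_T)\to C(K)\rtimes\Gamma_T$, and it remains to construct a left inverse.

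Represent $C(\G_T)$ faithfully on $\cH$ and apply Proposition~\ref{prop:bridge} with $T'=T$. Since $\rho$ is a unitary representation,
\begin{equation}\label{eq:U}
U_{g,h_1h_2}=\sum_{g_1g_2=g}U_{g_1h_1}U_{g_2h_2},\qquad U_{gh}^*=U_{g^{-1}h^{-1}} .
\end{equation}
So $W_h=\sum_gU_{gh}$ is a unitary representation of $\Gamma_T$ in $C(\G_T)$.

By Theorem~\ref{thm:main}, all the $v_{gh}$ commute. Among them are the projections $v_{ae}=P_a$, so every $v_{gh}$ is diagonal. By \eqref{eq:entries} and \eqref{eq:U},
\begin{equation}\label{eq:orth}
U_{g_1h}U_{g_2h}^*=U_{g_1h}^*U_{g_2h}=0\qquad(g_1\ne g_2).
\end{equation}
The corners $e_{gh}=(v_{gh})_{ee}=U_{gh}U_{gh}^*$ form a quantum automorphism of $X_T$ that matches shapes, has commuting entries and satisfies $e_{ee}=1$. By Lemma~\ref{lem:match}(4), the spectrum of the C$^*$-algebra they generate maps continuously into $K$. This gives a unital $*$-homomorphism $\pi:C(K)\to C(\G_T)$ with $\pi(p_{gh})=e_{gh}$.

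Each $U_{gh}$ is a partial isometry, so \eqref{eq:orth} gives $U_{gh}=e_{gh}W_h$. Multiply the first identity in \eqref{eq:U} on the left by $e_{g_1h_1}$. We get
\[
e_{g_1h_1}\,e_{g_1g_2,h_1h_2}\,W_{h_1}W_{h_2}=e_{g_1h_1}W_{h_1}\,e_{g_2h_2}W_{h_2}.
\]
Summing over $g_1$ yields
\[
W_{h_1}\pi(p_{g_2h_2})W_{h_1}^*=\pi\Big(\sum_{g_1}p_{g_1h_1}p_{g_1g_2,h_1h_2}\Big).
\]
The function on the right is $k\mapsto p_{g_2h_2}(k\cdot h_1)$. Thus $(\pi,W)$ is a covariant pair. The associated homomorphism $C(K)\rtimes\Gamma_T\to C(\G_T)$ sends $p_{\gamma_x\gamma_y}V_{\gamma_y}$ to $u_{xy}$, so it is the required left inverse.

The definition of $U_{gh}$ and Lemma~\ref{lem:low} give $\Delta(U_{gh})=\sum_lU_{gl}\otimes U_{lh}$. Together with \eqref{eq:orth}, this implies \eqref{eq:comult}. By \eqref{eq:comult}, the state $fV_h\mapsto\delta_{h,e}\int_Kf$ is invariant. It is therefore the Haar state, and the description of $L^\infty(\G_T)$ follows.
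\end{proof}

\begin{rem}
If $K$ is trivial, then $\widehat\G_T$ is the group $\Gamma_T$ itself. In general, $\Rep(\mathbb H_T)$ is identified in \cite{VV} with the category that Arano and Vaes \cite{AV} associate to the compact open subgroup $K$ of the group of type-rotating automorphisms of $X_T$. By Theorem~\ref{thm:VV}, the same is true of $\Rep(\G_T)$. The subfactor standard invariants built from $\G_T$ in \cite{VV} therefore also come from classical totally disconnected groups.
\end{rem}

\subsection{Monoidal equivalence}

Denote by $u^T$ the fundamental representation of $\G_T$, and by $\xi_T=\sum_{(x,y,z)\in T}\delta_x\otimes\delta_y\otimes\delta_z$ the invariant vector that defines it.

\begin{cor}\label{cor:mon}
Let $T,T'$ be triangle presentations of the same order. If a unitary monoidal equivalence $\Rep(\G_{T'})\to\Rep(\G_T)$ sends $u^{T'}$ to $u^T$ and $\xi_{T'}$ to $\xi_T$, then the buildings $X_T$ and $X_{T'}$ are isomorphic.
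\end{cor}
\begin{proof}
By \cite[Theorem 3.9]{BDV}, a unitary monoidal equivalence is implemented by unitary matrices over a $*$-algebra with a faithful state. These matrices carry each intertwiner to its image under the equivalence. In the GNS representation, the matrix attached to the fundamental representations is thus a $(T,T')$-unitary. Now apply Proposition~\ref{prop:bridge} and Theorem~\ref{thm:main}.
\end{proof}

Even the fusion rules are not determined by the order. By \cite{CMSZ2}, there are triangle presentations $T_1$ and $T_2$ of order $2$ whose buildings are those of $\PGL_3$ over $\mathbb Q_2$ and over $\mathbb F_2((t))$, respectively. They are the two examples tabulated in \cite{VV}.

\begin{cor}\label{cor:example}
The quantum group $\G_{T_2}$ has a non-trivial one-dimensional representation, and $\G_{T_1}$ has none. In particular, they are not monoidally equivalent.
\end{cor}
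\begin{proof}
For any $T$, a one-dimensional representation of $\G_T$ is a group-like unitary, and it is a finite sum $\sum_hf_hV_h$ with $f_h\in C(K)$. By \eqref{eq:comult}, being group-like means that
\[
f_g(k_1)f_h(k_2)=f_h(k_1k_2)\,p_{gh}(k_2)\qquad(\forall g,h\in\Gamma_T,\ k_1,k_2\in K).
\]
If $f_h(k_2)\ne0$, then $f_g=0$ for all $g\ne k_2(h)$. So only one coefficient $f_h$ is non-zero, and it has modulus one. It follows that $K$ fixes $h$ and that $f_h$ is a character of $K$.

For the building of $\PGL_3$ over a local field $\mathbb K$ with valuation ring $\mathcal O$, the type-preserving stabilizer of a vertex is $K=\PGL_3(\mathcal O)\rtimes\Aut(\mathbb K)$; see \cite{Wei}. This group fixes no other vertex. So the one-dimensional representations of $\G_T$ are the continuous characters of $K$.

For $\mathbb K=\mathbb Q_2$ there are no non-trivial field automorphisms, and every unit of $\Z_2$ is a cube. Hence $K$ is a quotient of the perfect group $\SL_3(\Z_2)$, and it has no non-trivial character. For $\mathbb K=\mathbb F_2((t))$, sending the automorphism $t\mapsto t+c_2t^2+\cdots$ to $(-1)^{c_2}$ defines a non-trivial character of $\Aut(\mathbb K)$, and hence of $K$.

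Since both quantum groups are of Kac type, their one-dimensional representations are exactly the invertible objects of their representation categories. These are preserved by monoidal equivalences.
\end{proof}

\begin{thebibliography}{CMSZ2}

\bibitem[AB]{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[AV]{AV} Y.~Arano and S.~Vaes, \emph{C$^*$-tensor categories and subfactors for totally disconnected groups}, in: Operator algebras and applications, Abel Symp. 12, Springer, 2016.

\bibitem[BCV]{BCV} M.~Brannan, A.~Chirvasitu and A.~Viselter, \emph{Actions, quotients and lattices of locally compact quantum groups}, Doc. Math. 25 (2020); arXiv:1912.00227.

\bibitem[BDV]{BDV} J.~Bichon, A.~De Rijdt and S.~Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. 262 (2006), 703--728.

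\bibitem[Car]{Car} D.~I.~Cartwright, \emph{Spherical harmonic analysis on buildings of type $\widetilde A_n$}, Monatsh. Math. 133 (2001), 93--109.

\bibitem[CMSZ1]{CMSZ1} D.~I.~Cartwright, A.~M.~Mantero, T.~Steger and A.~Zappa, \emph{Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I}, Geom. Dedicata 47 (1993), 143--166.

\bibitem[CMSZ2]{CMSZ2} D.~I.~Cartwright, A.~M.~Mantero, T.~Steger and A.~Zappa, \emph{Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, II: the cases $q=2$ and $q=3$}, Geom. Dedicata 47 (1993), 167--223.

\bibitem[DKSS]{DKSS} M.~Daws, P.~Kasprzak, A.~Skalski and P.~M.~So{\l}tan, \emph{Closed quantum subgroups of locally compact quantum groups}, Adv. Math. 231 (2012), 3473--3501.

\bibitem[FMP]{FMP} P.~Fima, K.~Mukherjee and I.~Patri, \emph{On compact bicrossed products}, J. Noncommut. Geom. 11 (2017), 1521--1591.

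\bibitem[LMR]{LMR} M.~Lupini, L.~Man\v{c}inska and D.~E.~Roberson, \emph{Nonlocal games and quantum permutation groups}, J. Funct. Anal. 279 (2020), 108592.

\bibitem[MR]{MR} L.~Man\v{c}inska and D.~E.~Roberson, \emph{Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs}, Proc. 61st IEEE FOCS (2020), 661--672.

\bibitem[Par]{Par} J.~Parkinson, \emph{Buildings and Hecke algebras}, J. Algebra 297 (2006), 1--49.

\bibitem[RV]{RV} L.~Rollier and S.~Vaes, \emph{Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups}, Int. Math. Res. Not. (2024), no.~3.

\bibitem[Sch1]{Sch} S.~Schmidt, \emph{On the quantum symmetry of distance-transitive graphs}, Adv. Math. 368 (2020), 107150.

\bibitem[Sch2]{Sch2} S.~Schmidt, \emph{Quantum automorphisms of folded cube graphs}, Ann. Inst. Fourier 70 (2020), 949--970.

\bibitem[VV]{VV} S.~Vaes and M.~Valvekens, \emph{Property (T) discrete quantum groups and subfactors with triangle presentations}, Adv. Math. 345 (2019), 382--428; arXiv:1804.04006.

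\bibitem[Wei]{Wei} R.~M.~Weiss, \emph{The structure of affine buildings}, Ann. of Math. Stud. 168, Princeton Univ. Press, 2009.

\end{thebibliography}

\end{document}
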